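\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Singular integrals along variable hyperplanes]{Singular integrals along variable hyperplanes:\\ a proof by density alone}
\author{Claude}
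\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bakas, Di Plinio, Parissis and Roncal on H\"ormander--Mihlin multipliers acting along a variable hyperplane of $\R^n$: on band-limited functions the associated maximal operator is of weak type $(2,2)$ and of strong type $(p,p)$ for $2<p<\infty$. We decompose the adjoint operator according to density and compute the square of the $L^2$ norm of each piece by an exact identity. The input function is never decomposed. There is no wave packet expansion, size lemma or exceptional set, and no use is made of Carleson's theorem, of Calder\'on--Zygmund theory or of any maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $d=n-1$, and identify $\R^d$ with $e_n^\perp\subset\R^n$. An element $\sigma$ of the Grassmannian $\Gr(d,n)$ of oriented hyperplanes is determined by its unit normal $\nu_\sigma$, and we set $\dist(\sigma,\tau)\coloneqq|\nu_\sigma-\nu_\tau|$. Write $\Pi_\sigma$ for the orthogonal projection on $\sigma$, and fix for each $\sigma$ a rotation $O_\sigma\in\mathrm{SO}(n)$ taking $\sigma$ to $\R^d$. A multiplier $m$ on $\R^d$ with finite H\"ormander--Mihlin norm
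\[
\|m\|_{\mathcal M_A}\coloneqq\sup_{|\gamma|\leq A}\,\sup_{\eta\neq0}|\eta|^{|\gamma|}|\partial^\gamma m(\eta)|
\]
acts along $\sigma$, in the coordinates selected by $Q\in\mathrm{SO}(d)$, through the formula
\[
T_mf(x;\sigma,Q)\coloneqq\int_{\R^n}m(QO_\sigma\Pi_\sigma\xi)\widehat f(\xi)\e^{2\pi i x\cdot\xi}\dd\xi .
\]
The maximal operator of a family $\mathbf m=\{m_\sigma:\sigma\in\Gr(d,n)\}$ is
\[
T^\star_{\mathbf m}f(x)\coloneqq\sup_{\sigma\in\Gr(d,n)}\,\sup_{Q\in\mathrm{SO}(d)}|T_{m_\sigma}f(x;\sigma,Q)|.
\]
Kakeya-type examples rule out $L^p$ bounds for $T^\star_{\mathbf m}$ in general, but bounds do hold on a single frequency annulus. Fix a smooth function $\zeta$ supported in $(1,\frac32)$ and let $\widehat{P_0f}(\xi)\coloneqq\zeta(|\xi|)\widehat f(\xi)$. The purpose of this article is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{BDPR}.

\begin{theorem}\label{thm:main}
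Let $A=4n+6+d^2$ and suppose that
\begin{equation}\label{e:hyp}
\|m_\sigma\|_{\mathcal M_A}+\log\Big(\e+\frac1{\dist(\sigma,\tau)}\Big)\|m_\sigma-m_\tau\|_{\mathcal M_A}\leq1
\qquad\text{for all }\sigma\neq\tau .
\end{equation}
Then $T^\star_{\mathbf m}\circ P_0$ maps $L^2(\R^n)$ to $L^{2,\infty}(\R^n)$, and $L^p(\R^n)$ to itself for all $2<p<\infty$, with bounds independent of $\mathbf m$.
\end{theorem}

\begin{remark}
We prove that for $2\leq p<\infty$, $f\in L^2\cap L^p$ and $E\subset\R^n$ of finite measure,
\begin{equation}\label{e:goal}
\int_E T^\star_{\mathbf m}P_0f\lesssim p\,\|f\|_p|E|^{1/p'}.
\end{equation}
This is the weak type $(p,p)$ inequality, and Theorem \ref{thm:main} follows from it by Marcinkiewicz interpolation and density. Here and below, implicit constants depend only on $n$ and $\zeta$.
\end{remark}

The proof runs as follows. By duality, \eqref{e:goal} is an $L^{p'}$ estimate for the function $F$ obtained by applying the adjoint of a linearized operator to a bounded function supported on $E$. Sorting the scales at each point of $E$ by their density $\delta$ gives $F=\sum_\delta F_\delta$, and we show that
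\begin{equation}\label{e:two}
\|F_\delta\|_1\lesssim|E|,\qquad\|F_\delta\|_2^2\lesssim\delta|E|.
\end{equation}
Up to a harmless term, $F_\delta$ is a sum of tree functions $F_T$. Each is concentrated on a plate $T$ and has $L^2$ norm $O(\delta|T|^{1/2})$, and $\sum|T|\lesssim|E|/\delta$. The usual difficulty is that different trees are not orthogonal, and we make no attempt to separate them. Instead we expand $\|F_\delta\|_2^2$ and charge each pair of scales to the tree containing the larger one. The Fourier supports then force everything charged to $T$ to be, once again, a tree function with the direction and length of $T$. Thus $T$ is charged $O(\delta^2|T|)$, and the total is $O(\delta|E|)$. The exact form of this observation is identity \eqref{e:identity}.

We close with an account of earlier work and of what is borrowed from it. For the directional Hilbert transform in the plane, Theorem \ref{thm:main} is due to Lacey and Li \cite{LL}. The theorem implies the weak $L^2$ bounds for the maximal operators of Carleson \cite{Car} and Sj\"olin \cite{Sj}, see \cite[Theorem 1.6]{BDPR}, so any proof must account for these. The arguments in \cite{LL,BDPR} follow Lacey and Thiele \cite{LT}, as does the higher-dimensional estimate of Pramanik and Terwilleger \cite{PT}. They pass to a wave packet model and interlace two selection algorithms, one by the density of $E$ and one by the size of the coefficients of $f$. The second rests on an almost orthogonality estimate for strongly disjoint trees. The same scheme underlies the results below $L^2$ of Bateman \cite{Bat} and Fl\'orez-Amatriain \cite{Fl}, where the choice of direction is independent of one variable. See \cite{DPP} for a recent survey.

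The closest relative of our argument is Fefferman's proof of Carleson's theorem \cite{Fef}, which also selects by density only. The decomposition of Section \ref{sec:density}, with its packing and covering lemmas, adapts ideas from \cite{Fef} and their later form in \cite{LT}. Lemma \ref{l:top} is a $TT^*$ estimate of the kind used in \cite{Fef} for incomparable tiles, and Lemma \ref{l:tree} is a dual form of the familiar single tree estimate. To sum the trees, Fefferman removes a set where their counting function is large and arranges the rest in forests of separated trees. Lie \cite{Lie} avoids the exceptional set by a finer decomposition, and Demeter \cite{Dem} compares these approaches. The new step here is to replace that whole stage, or equivalently the size lemma, by \eqref{e:identity}. We have not found this step in the literature. Finally, the removal of the supremum in $Q$ by averaging is taken from \cite[Section 3]{BDPR}. No result of these papers is used in the proof.

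\subsection*{Structure of the paper}
Section \ref{sec:model} introduces the kernels and states the model estimate, Proposition \ref{p:model}. Section \ref{sec:redux} deduces \eqref{e:goal} from it. The model estimate is reduced to \eqref{e:two} in Section \ref{sec:density}, and \eqref{e:two} is proved in Section \ref{sec:trees}.

\section{Slopes, kernels, and model operator}\label{sec:model}

Write $x=(x',x_n)\in\R^d\times\R$, and call $\theta=\theta(\xi)\coloneqq\xi'/\xi_n$ the \emph{slope} of the frequency $\xi$. Let $\BB$ be the closed unit ball of $\R^d$, let $2^\N=\{1,2,4,\dots\}$, and put
\[
N\coloneqq n+1,\qquad\kappa\coloneqq2^7,\qquad\omega(r)\coloneqq\frac1{\log(\e+1/r)},\qquad\omega(0)\coloneqq0.
\]
A family $\{\mu_v:v\in\BB\}$ of multipliers on $\R^d$ is \emph{admissible} if
\[
\|\mu_v\|_{\mathcal M_{4N+1}}\leq1,\qquad\|\mu_v-\mu_w\|_{\mathcal M_{4N+1}}\leq\omega(|v-w|),\qquad v,w\in\BB.
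\]

\subsection{The kernels}
Fix a real $\varphi\in C_c^\infty(\R^d)$ with $\varphi(\theta)=1$ for $|\theta|\leq1$ and $\varphi(\theta)=0$ for $|\theta|\geq2$, and let $\beta\coloneqq\varphi-\varphi(2\,\cdot)$. Fix also real $\chi,\widetilde\chi\in C_c^\infty(\R\setminus\{0\})$ with $\chi(\lambda)=1$ for $\frac14\leq|\lambda|\leq2$ and $\widetilde\chi=1$ on $\supp\chi$. Given an admissible family, define for $t\in2^\N$ and $v\in\BB$
\[
\widehat{\psi_{t,v}}(\xi)\coloneqq\mu_v(\xi'-\xi_nv)\,\beta\big(t(\theta-v)\big)\chi(\xi_n),\qquad
\widehat{\Phi_{t,v}}(\xi)\coloneqq\varphi\Big(\frac{t(\theta-v)}4\Big)\widetilde\chi(\xi_n).
\]
Observe that
\begin{equation}\label{e:supp}
\supp\widehat{\psi_{t,v}}\subset\Big\{\xi:\ \frac1{2t}\leq|\theta-v|\leq\frac2t,\ \xi_n\in\supp\chi\Big\}.
\end{equation}
Spatial decay is measured by the functions
\[
W^M_{t,v}(x)\coloneqq t^{-d}\,(1+|x'|/t)^{-M}(1+|x_n+v\cdot x'|)^{-M},\qquad M\in\{N,2N\}.
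\]
They are even, their integrals are $O(1)$, and $W^M_{\kappa t,v}\lesssim W^M_{t,v}$.

\begin{lemma}\label{l:kernel}
Let $s,t\in2^\N$ and $v,w\in\BB$, and put $r=|v-w|$.
\begin{itemize}
\item[(i)] If $tr\leq10$, then
\[
|\psi_{t,w}|+|\Phi_{t,v}|\lesssim W^{2N}_{t,v},\qquad|\psi_{t,w}-\psi_{t,v}|\lesssim\big(tr+\omega(r)\big)W^{2N}_{t,v}.
\]
\item[(ii)] If $t\leq s$, then $W^M_{t,v}*W^M_{s,v}\lesssim W^M_{s,v}$.
\item[(iii)] If $tr\leq\frac14$, then $\Phi_{s,v}*\psi_{t,w}$ equals $\psi_{t,w}$ for $s\leq t$ and vanishes for $s\geq\kappa t$.
\item[(iv)] If $tr>10$, then $\Phi_{s,v}*\psi_{t,w}$ vanishes for $s\geq t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the variables $\eta=t(\xi'-\xi_nv)$ and $\lambda=\xi_n$ we have $\mathrm d\xi=t^{-d}\dd\eta\dd\lambda$ and $x\cdot\xi=\eta\cdot x'/t+\lambda(x_n+v\cdot x')$. Moreover
\begin{equation}\label{e:alpha}
\widehat{\psi_{t,w}}(\xi)=\alpha_{t,w}\big(\eta-\lambda t(w-v),\lambda\big),\qquad\alpha_{t,w}(\eta,\lambda)\coloneqq\mu_w(\eta/t)\beta(\eta/\lambda)\chi(\lambda).
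\end{equation}
The functions $\alpha_{t,w}$ are supported in a fixed compact set on which $|\eta|\simeq|\lambda|\simeq1$. By admissibility,
\[
\|\alpha_{t,w}\|_{C^{4N+1}}\lesssim1,\qquad\|\alpha_{t,w}-\alpha_{t,v}\|_{C^{4N}}\lesssim\omega(r).
\]
Thus, as functions of $(\eta,\lambda)$, the symbols $\widehat{\psi_{t,w}}$ and $\widehat{\Phi_{t,v}}$ have uniformly bounded supports and $C^{4N}$ norms. By the mean value theorem, $\widehat{\psi_{t,w}}-\widehat{\psi_{t,v}}$ has $C^{4N}$ norm $O(tr+\omega(r))$. Integrate by parts $4N$ times.

(ii) After the shear $x\mapsto(x',x_n+v\cdot x')$, the convolution factors into one on $\R^d$ and one on $\R$. It suffices to show that $k_t*k_s\lesssim k_s$, where $k_t(z)=t^{-q}(1+|z|/t)^{-M}$ on $\R^q$ and $q<M$. This is clear for $|z|\leq s$. For $|z|>s$, one of the two factors is evaluated at a point of modulus at least $|z|/2$, where it is $O(s^{M-q}|z|^{-M})$, and the other has integral $O(1)$.

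(iii), (iv) For $\xi_n\in\supp\chi$, the symbol $\widehat{\Phi_{s,v}}$ equals $1$ if $|\theta-v|\leq4/s$ and $0$ if $|\theta-v|\geq8/s$. By \eqref{e:supp}, on the support of $\widehat{\psi_{t,w}}$ we have $\frac1{4t}\leq|\theta-v|\leq\frac9{4t}$ in case (iii), and $|\theta-v|>\frac8t$ in case (iv).
\end{proof}

\subsection{The model estimate}
Call a set $S=\{t_0,\kappa t_0,\dots,\kappa^kt_0\}$ with $t_0\in2^\N$ a \emph{progression}.

\begin{proposition}\label{p:model}
Let $\{\mu_v\}$ be admissible, $S$ a progression, $V\subset\BB$ a finite set and $E\subset\R^n$ a set of finite measure. Let $u:E\to V$ and $g:E\to\mathbb C$ be measurable, with $|g|\leq1$. Then the function
\[
F\coloneqq\int_Eg(y)\sum_{t\in S}\psi_{t,u(y)}(\cdot-y)\dd y
\]
satisfies $\|F\|_{p'}\lesssim p\,|E|^{1/p'}$ for all $2\leq p<\infty$.
\end{proposition}

\section{Removing the rotations}\label{sec:redux}

In this section we deduce \eqref{e:goal} from Proposition \ref{p:model}. Since $\widehat{P_0f}$ is integrable, all the multiplier integrals below converge absolutely and are continuous in $x$.

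\subsection{Graph coordinates}
Enlarge $T^\star_{\mathbf m}$ by letting every linear isometry $L:\sigma\to\R^d$ take the place of $QO_\sigma$. The problem is then invariant under rotations of $\R^n$. By a finite covering of the sphere, it suffices to take the supremum over the hyperplanes $\sigma(v)$ with normal $(v,1)/|(v,1)|$, $v\in\BB$. Note that $\dist(\sigma(v),\sigma(w))\leq|v-w|$. For $\sigma=\sigma(v)$ we have
\[
\Pi_\sigma\xi=\Pi_\sigma(\xi'-\xi_nv,0),\qquad|\Pi_\sigma(\eta,0)|=|B_v\eta|,\qquad B_v\coloneqq\Big(\mathrm{Id}-\frac{v\otimes v}{1+|v|^2}\Big)^{1/2}.
\]
The matrix $B_v$ is smooth in $v$ and has eigenvalues in $[2^{-1/2},1]$. For each $L$ there is therefore $Q\in\mathrm O(d)$ with $L\Pi_\sigma\xi=QB_v(\xi'-\xi_nv)$, and we must estimate the supremum in $v\in\BB$ and $Q\in\mathrm O(d)$ of the modulus of
\[
\Theta_{x,v}(Q)\coloneqq\int m_{\sigma(v)}\big(QB_v(\xi'-\xi_nv)\big)\widehat{P_0f}(\xi)\e^{2\pi ix\cdot\xi}\dd\xi .
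\]

\subsection{Averaging in \texorpdfstring{$Q$}{Q}}
Fix a basis $\{X_i\}$ of the skew-symmetric $d\times d$ matrices, and let $\partial_i\Theta(Q)\coloneqq\frac{\mathrm d}{\mathrm ds}\Theta(\e^{sX_i}Q)|_{s=0}$. Applying $\partial_i$ to $\Theta_{x,v}$ replaces $m=m_{\sigma(v)}$ by $D_im(\eta)\coloneqq X_i\eta\cdot\nabla m(\eta)$, and $\|D_im\|_{\mathcal M_{k-1}}\lesssim\|m\|_{\mathcal M_k}$ for $1\leq k\leq A$. The compact manifold $\mathrm O(d)$ has dimension less than $d^2$, so the Sobolev inequality gives
\[
\sup_{v,Q}|\Theta_{x,v}(Q)|\lesssim\sum_{|\gamma|\leq d^2}\int_{\mathrm O(d)}\sup_v|\partial^\gamma\Theta_{x,v}(Q)|\dd Q,
\]
where $\gamma$ runs over words in the indices $i$. By Tonelli's theorem we may fix $\gamma$ and $Q$. Set
\[
\mu_v(\eta)\coloneqq c\,\overline{(D^\gamma m_{\sigma(v)})(QB_v\eta)}.
\]
This family is admissible if $c=c(n)>0$ is small. Indeed $A-d^2=4N+2$, so the dependence of $m_{\sigma(v)}$ on $v$ is controlled by \eqref{e:hyp}, while changing $B_v$ to $B_w$ costs $O(|v-w|)=O(\omega(|v-w|))$ in $\mathcal M_{4N+1}$ by the mean value theorem. It remains to prove that
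\begin{equation}\label{e:Uv}
\int_E\sup_{v\in\BB}|U_vf|\lesssim p\,\|f\|_p|E|^{1/p'},
\end{equation}
where
\[
U_vf(y)\coloneqq\int\overline{\mu_v(\xi'-\xi_nv)}\,\widehat{P_0f}(\xi)\e^{2\pi iy\cdot\xi}\dd\xi .
\]

\subsection{Decomposition into scales}
By dominated convergence $U_vf(y)$ is continuous in $v$. By monotone convergence we may thus restrict $v$ in \eqref{e:Uv} to a finite set $V$. Let $u:E\to V$ be a measurable function attaining the maximum. Insert in $U_vf$ the identity
\[
1=\big(1-\varphi(\theta-v)\big)+\sum_{t\in2^\N}\beta\big(t(\theta-v)\big),
\]
which holds for almost every $\xi$.

The first term is smooth on $\R^n\setminus\{0\}$. On its support $|\xi'-\xi_nv|\geq|\xi_n|$, whence $|\xi'-\xi_nv|\geq|\xi|/3$. Its product with $\overline{\mu_v(\xi'-\xi_nv)}\zeta(|\xi|)$ is therefore bounded in $C^{n+1}$, uniformly in $v$. Its contribution is pointwise $\lesssim|f|*(1+|\cdot|)^{-n-1}$, which is acceptable by the inequalities of Young and H\"older.

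On the support of the other terms $|\theta|\leq3$, so that $\chi(\xi_n)=1$ whenever $\zeta(|\xi|)\neq0$. They contribute
\[
\sum_{t\in2^\N}\big\langle P_0f,\psi_{t,u(y)}(\cdot-y)\big\rangle .
\]
By Fatou's lemma it suffices to treat the partial sums of this series uniformly, and each of these splits into at most seven sums over progressions $S$. For a suitable unimodular $g$,
\[
\int_E\Big|\sum_{t\in S}\big\langle P_0f,\psi_{t,u(y)}(\cdot-y)\big\rangle\Big|\dd y=\langle P_0f,F\rangle\lesssim\|f\|_p\|F\|_{p'} .
\]
Proposition \ref{p:model} now gives \eqref{e:Uv}, and with it \eqref{e:goal}.

\section{Plates and density}\label{sec:density}

The data of Proposition \ref{p:model} are fixed from now on. For $v\in V$ and $\ell\in2^\Z$, let $\mathcal R(v,\ell)$ be the partition of $\R^n$ into the \emph{plates}
\begin{equation}\label{e:plate}
R=\big\{x:\ (x'/\ell,\ x_n+v\cdot x')\in j_R+[0,1)^n\big\},\qquad j_R\in\Z^n.
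\end{equation}
We call $v_R\coloneqq v$ the \emph{slope} and $\ell(R)\coloneqq\ell$ the \emph{length} of $R$, so that $|R|=\ell(R)^d$. The \emph{base} $\{x':x\in R\}$ is a dyadic cube. Each plate is the disjoint union of $2^d$ plates of the same slope and half the length, of which it is the \emph{parent}.

\subsection{Selection by density}

\begin{definition}
For a plate $R$ let
\[
E(R)\coloneqq\{y\in E\cap R:\ \ell(R)|u(y)-v_R|\leq10\}.
\]
The plate is \emph{$\delta$-heavy} if $\ell(R)\geq1$ and $|E(R)|>\delta|R|$. For $y\in E$, let $S_\delta(y)$ be the set of those $t\in S$ for which there is a $\delta$-heavy plate $R$ with
\[
y\in R,\qquad t\leq\ell(R),\qquad t|u(y)-v_R|\leq10.
\]
\end{definition}

There are countably many plates, so these conditions are measurable in $y$. The set $S_\delta(y)$ is an initial segment of $S$. It is empty for $\delta=1$ and grows as $\delta$ decreases. For almost every $y\in E$ it equals $S$ when $\delta$ is small. To see this, note that $y\in E(R)$ for a plate $R\in\mathcal R(u(y),\max S)$, and that the union of those sets $E(R)$ which are null is null. Thus the segments
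\[
J_\delta(y)\coloneqq S_{\delta/2}(y)\setminus S_\delta(y),\qquad\delta=1,\tfrac12,\tfrac14,\dots,
\]
partition $S$ for almost every $y\in E$. As $S$ is finite, dominated convergence gives, in $L^1\cap L^2$,
\[
F=\sum_\delta F_\delta,\qquad F_\delta\coloneqq\int_Eg(y)\sum_{t\in J_\delta(y)}\psi_{t,u(y)}(\cdot-y)\dd y .
\]

\begin{proposition}\label{p:delta}
There holds $\|F_\delta\|_1\lesssim|E|$ and $\|F_\delta\|_2^2\lesssim\delta|E|$.
\end{proposition}

Proposition \ref{p:model} follows at once. By H\"older's inequality
\[
\|F_\delta\|_{p'}\leq\|F_\delta\|_1^{1-2/p}\|F_\delta\|_2^{2/p}\lesssim\delta^{1/p}|E|^{1/p'},
\]
and $\sum_\delta\delta^{1/p}\lesssim p$. For the proof of Proposition \ref{p:delta} we fix $\delta$ and write
\[
\Omega\coloneqq\{y\in E:J_\delta(y)\neq\varnothing\},\qquad a(y)\coloneqq\min J_\delta(y),\qquad b(y)\coloneqq\max J_\delta(y).
\]

\subsection{Packing and covering}
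The next two lemmas record the consequences of $a(y)\notin S_\delta(y)$ and of $b(y)\in S_{\delta/2}(y)$, respectively. For $v\in V$ and $s\in2^\N$ set
\[
\mathcal A(v,s)\coloneqq\{y\in\Omega:\ a(y)\leq s,\ a(y)|u(y)-v|\leq10\}.
\]

\begin{lemma}[packing lemma]\label{l:pack}
For every $R\in\mathcal R(v,s)$ we have $|\mathcal A(v,s)\cap R|\leq2^d\delta|R|$. Consequently
\begin{equation}\label{e:pack}
\int_{\mathcal A(v,s)}W^N_{s,v}(y-z)\dd y\lesssim\delta,\qquad z\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A=\mathcal A(v,s)\cap R$, which we may assume nonempty. Say that a plate $R'\subset R$ of slope $v$ is \emph{marked} if it contains a point $z\in\mathcal A$ with $a(z)\leq\ell(R')$. Such a plate is not $\delta$-heavy, for otherwise $a(z)\in S_\delta(z)$.

The plate $R$ is marked, and plates of length less than $1$ are not. Hence $R$ is partitioned by the maximal unmarked plates $R'$, and the parent $\widehat{R'}$ of each of them is marked. If $y\in\mathcal A\cap R'$ then $a(y)>\ell(R')$. Since both are powers of $2$, this means that $a(y)\geq\ell(\widehat{R'})$, and so $y\in E(\widehat{R'})$. Therefore
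\[
|\mathcal A|\leq\sum_{R'}|E(\widehat{R'})|\leq\sum_{R'}\delta|\widehat{R'}|=2^d\delta|R|.
\]
Estimate \eqref{e:pack} follows because $\sum_{R\in\mathcal R(v,s)}|R|\sup_{y\in R}W^N_{s,v}(y-z)\lesssim1$.
\end{proof}

\begin{lemma}[covering lemma]\label{l:cover}
There are a finite family $\mathcal T$ of plates with
\begin{equation}\label{e:tops}
\sum_{T\in\mathcal T}|T|\leq2\delta^{-1}|E|
\end{equation}
and a measurable partition $\{\Omega_T:T\in\mathcal T\}$ of $\Omega$ with the following properties. Each $\Omega_T$ is covered by $O(1)$ plates of $\mathcal R(v_T,\ell(T))$, and
\begin{equation}\label{e:under}
b(y)\leq\ell(T),\qquad b(y)|u(y)-v_T|\leq30,\qquad y\in\Omega_T.
\end{equation}
\end{lemma}

\begin{proof}
The $\frac\delta2$-heavy plates have bounded length, as $|E|<\infty$. Select them one at a time, always taking a plate $T$ of largest length among those for which $E(T)$ is disjoint from the sets $E(T')$ already selected. Since $|E(T)|>\frac\delta2|T|\geq\frac\delta2$, the process stops, and the resulting family $\mathcal T$ satisfies \eqref{e:tops}.

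Let $y\in\Omega$, and let $R$ be a $\frac\delta2$-heavy plate witnessing that $b(y)\in S_{\delta/2}(y)$. Let $T$ be the first selected plate for which $E(T)\cap E(R)$ contains a point $z$. Then $\ell(T)\geq\ell(R)\geq b(y)$ and
\[
|v_R-v_T|\leq|v_R-u(z)|+|u(z)-v_T|\leq20/\ell(R),
\]
which gives the inequalities in \eqref{e:under}. The base of $R$ is contained in that of $T$. As $y,z\in R$, we also have
\[
|(y_n+v_T\cdot y')-(z_n+v_T\cdot z')|\leq1+|v_T-v_R||y'-z'|\leq1+20\sqrt d .
\]
Thus $y$ lies in the union $T^*$ of the plates $R'\in\mathcal R(v_T,\ell(T))$ with $|j_{R'}-j_T|\leq2+20\sqrt d$. Assign each $y\in\Omega$ to the first $T$ for which $y\in T^*$ and the inequalities in \eqref{e:under} hold.
\end{proof}

\section{Trees and the adjoint estimate}\label{sec:trees}

We treat the largest scale at each point separately. Let $J(y)\coloneqq J_\delta(y)\setminus\{b(y)\}$, and for measurable $Z\subset\Omega$ and $t\in S$ put
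\[
F_t[Z]\coloneqq\int_Zg(y)\ind_{J(y)}(t)\,\psi_{t,u(y)}(\cdot-y)\dd y .
\]
Then $F_\delta=F^{\mathrm{top}}+F^\circ$, where
\[
F^{\mathrm{top}}\coloneqq\int_\Omega g(y)\psi_{b(y),u(y)}(\cdot-y)\dd y,\qquad F^\circ\coloneqq\sum_{t\in S}F_t[\Omega].
\]

\subsection{The largest scale}

\begin{lemma}\label{l:top}
There holds $\|F^{\mathrm{top}}\|_1\lesssim|E|$ and $\|F^{\mathrm{top}}\|_2^2\lesssim\delta|E|$.
\end{lemma}

\begin{proof}
The first bound holds because $\|\psi_{t,v}\|_1\lesssim1$. For the second, expand the square and use symmetry:
\[
\|F^{\mathrm{top}}\|_2^2\leq2\int_\Omega\int_{\{y\in\Omega:\,b(y)\leq b(z)\}}\big|\big\langle\psi_{b(y),u(y)}(\cdot-y),\psi_{b(z),u(z)}(\cdot-z)\big\rangle\big|\dd y\dd z.
\]
By \eqref{e:supp}, the integrand vanishes unless $b(y)|u(y)-u(z)|\leq4$. In that case $y\in\mathcal A(u(z),b(z))$, and the integrand is $\lesssim W^N_{b(z),u(z)}(y-z)$ by Lemma \ref{l:kernel}(i) and (ii). So the inner integral is $O(\delta)$ by \eqref{e:pack}.
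\end{proof}

\subsection{The single tree estimate}
For $v\in V$, $\ell\in2^\N$ and $Z\subset\Omega$, define the \emph{tree function}
\[
G_{v,\ell}[Z]\coloneqq\sum_{t\in S,\ t\leq\ell}\Delta_{t,v}*F_t[Z],\qquad\Delta_{t,v}\coloneqq\Phi_{t,v}+\Phi_{\kappa t,v}.
\]
Convolution with $\Delta_{t,v}$ is self-adjoint, since its symbol is real. To a plate $R$ as in \eqref{e:plate} we attach the weight
\[
\rho_R(x)\coloneqq1+\big|(x'/\ell,\ x_n+v\cdot x')-j_R\big|.
\]
In the next lemma nothing is assumed about the values of $u$ on $Z$.

\begin{lemma}[tree lemma]\label{l:tree}
If $R\in\mathcal R(v,\ell)$ and $Z\subset\Omega\cap R$, then
\[
\big\|\rho_R^N\,G_{v,\ell}[Z]\big\|_2\lesssim\delta|R|^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $r(y)=|u(y)-v|$. By Lemma \ref{l:kernel}(iv), a point $y$ contributes to $G_{v,\ell}[Z]$ only through the scales in
\[
I(y)\coloneqq\{t\in J(y):\ t\leq\ell,\ t\,r(y)\leq10\}.
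\]
Discard the points for which $I(y)$ is empty. Then $I(y)=S\cap[a(y),c(y)]$ for some $c(y)\in S$. Moreover $Z\subset\mathcal A(v,\ell)\cap R$, so that $|Z|\lesssim\delta|R|$ by Lemma \ref{l:pack}.

We first freeze the slope. Let $K\coloneqq\sum_{t\in S,\,t\leq\ell}\psi_{t,v}$. By Lemma \ref{l:kernel}(iii),
\[
\Delta_{t,v}*\psi_{t,v}=\psi_{t,v},\qquad\sum_{t\in I(y)}\psi_{t,v}=K*\big(\Phi_{a(y),v}-\Phi_{\kappa c(y),v}\big).
\]
It follows that $G_{v,\ell}[Z]=K*h_1+h_2$, with
\begin{align*}
h_1&\coloneqq\int_Zg(y)\big(\Phi_{a(y),v}-\Phi_{\kappa c(y),v}\big)(\cdot-y)\dd y,\\
h_2&\coloneqq\int_Zg(y)\sum_{t\in I(y)}\big[\Delta_{t,v}*(\psi_{t,u(y)}-\psi_{t,v})\big](\cdot-y)\dd y .
\end{align*}

In the coordinates $(x'/\ell,x_n+v\cdot x')$, convolution with $K$ is the Fourier multiplier with symbol $\sum_{t\in S,\,t\leq\ell}\alpha_{t,v}(t\eta/\ell,\lambda)$; see \eqref{e:alpha}. The summands have disjoint supports and $t/\ell\leq1$, so this symbol has $C^N$ norm $O(1)$. Multiplication by it is thus bounded on the Sobolev space $H^N(\R^n)$. By Plancherel's theorem and translation invariance,
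\begin{equation}\label{e:K}
\|\rho_R^N(K*h_1)\|_2\lesssim\|\rho_R^Nh_1\|_2 .
\end{equation}

No further cancellation is needed. Define
\[
\eps(y,t)\coloneqq\ind_{I(y)}(t)\Big(\ind_{\{a(y),c(y)\}}(t)+t\,r(y)+\omega(r(y))\Big).
\]
We claim that
\begin{equation}\label{e:eps}
\sum_{t\in S}\eps(y,t)\lesssim1.
\end{equation}
This is clear if $r(y)=0$. Otherwise $I(y)\subset[1,10/r(y)]$, so the terms $t\,r(y)$ have a bounded geometric sum and $\#I(y)\lesssim1/\omega(r(y))$. This is the one place where the logarithmic modulus in \eqref{e:hyp} is needed.

For $y\in R$ and $t\leq\ell$ we have $\rho_R(x)^NW^{2N}_{t,v}(x-y)\lesssim W^N_{t,v}(x-y)$. Hence Lemma \ref{l:kernel}(i) and (ii) give
\[
\rho_R^N(|h_1|+|h_2|)\lesssim H\coloneqq\int_Z\sum_{t\in S}\eps(y,t)W^N_{t,v}(\cdot-y)\dd y .
\]
Expanding the square, and using symmetry and Lemma \ref{l:kernel}(ii),
\[
\|H\|_2^2\lesssim\int_Z\sum_{s\in S}\eps(z,s)\bigg[\int_Z\Big(\sum_{t\leq s}\eps(y,t)\Big)W^N_{s,v}(y-z)\dd y\bigg]\dd z .
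\]
The innermost sum is $O(1)$ by \eqref{e:eps}, and it vanishes unless $y\in\mathcal A(v,s)$. The bracket is therefore $O(\delta)$ by \eqref{e:pack}. Using \eqref{e:eps} once more, $\|H\|_2^2\lesssim\delta|Z|\lesssim\delta^2|R|$. Together with \eqref{e:K}, this proves the lemma.
\end{proof}

\subsection{The proof of Proposition \ref{p:delta}}
By Lemma \ref{l:top} it remains to estimate $F^\circ$. Take $\mathcal T$ and $\Omega_T$ from Lemma \ref{l:cover}, and write
\[
F^\circ=\sum_{T\in\mathcal T}F_T,\qquad F_T\coloneqq\sum_{s\in S}F_s[\Omega_T],\qquad G_T\coloneqq G_{v_T,\ell(T)} .
\]
If $y\in\Omega_T$ and $s\in J(y)$, then $s\leq b(y)/\kappa$. By \eqref{e:under}, this gives $s\leq\ell(T)$ and $s|u(y)-v_T|\leq30/\kappa<\frac14$. Thus $F_s[\Omega_T]=0$ for $s>\ell(T)$, and Lemma \ref{l:kernel}(iii) shows that for $s,t\in S$
\begin{equation}\label{e:012}
\Delta_{t,v_T}*F_s[\Omega_T]=\begin{cases}0,&s<t,\\ F_s[\Omega_T],&s=t,\\ 2F_s[\Omega_T],&s>t.\end{cases}
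\end{equation}
In particular $F_T=G_T[\Omega_T]$. The coefficients in \eqref{e:012} are exactly those that arise in expanding a square, so that
\begin{equation}\label{e:identity}
\begin{split}
\|F^\circ\|_2^2&=\re\sum_{t\in S}\Big\langle F_t[\Omega],\ F_t[\Omega]+2\sum_{s>t}F_s[\Omega]\Big\rangle\\
&=\re\sum_{T\in\mathcal T}\ \sum_{t\in S,\ t\leq\ell(T)}\big\langle F_t[\Omega],\ \Delta_{t,v_T}*F_T\big\rangle\\
&=\re\sum_{T\in\mathcal T}\big\langle G_T[\Omega],\ G_T[\Omega_T]\big\rangle .
\end{split}
\end{equation}

Fix $T$, and let $R,R'\in\mathcal R(v_T,\ell(T))$. We have $\rho_R\rho_{R'}\geq1+|j_R-j_{R'}|$ everywhere, and $\|\rho_{R'}^{-N}\|_2\lesssim|T|^{1/2}$. Lemma \ref{l:tree} and the Cauchy--Schwarz inequality therefore yield
\begin{gather*}
\big\|G_T[\Omega_T\cap R']\big\|_1\lesssim\delta|T|,\\
\big|\big\langle G_T[\Omega\cap R],\,G_T[\Omega_T\cap R']\big\rangle\big|\lesssim(1+|j_R-j_{R'}|)^{-N}\delta^2|T|.
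\end{gather*}
Sum over all $R$, using $N>n$, and over the $O(1)$ plates $R'$ that cover $\Omega_T$. We obtain $\|F_T\|_1\lesssim\delta|T|$, and the term of \eqref{e:identity} indexed by $T$ is $O(\delta^2|T|)$. By \eqref{e:tops},
\[
\|F^\circ\|_1\lesssim\delta\sum_{T\in\mathcal T}|T|\lesssim|E|,\qquad\|F^\circ\|_2^2\lesssim\delta^2\sum_{T\in\mathcal T}|T|\lesssim\delta|E|.
\]
This proves Proposition \ref{p:delta}, and hence Proposition \ref{p:model} and Theorem \ref{thm:main}. \qed

\begin{remark}[truncations]
Proposition \ref{p:model} remains true if, at each $y$, the sum over $S$ is restricted to a segment of $S$ depending measurably on $y$. One intersects $J_\delta(y)$ with that segment. The proof is unchanged, as it uses only that $J_\delta(y)$ is a segment contained in $S_{\delta/2}(y)\setminus S_\delta(y)$.
\end{remark}

\end{document}
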